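# The Σ⁰–Λ mixing at fourth order in the chiral expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive a formula for the on-shell Σ⁰–Λ mixing parameter θ that is complete through second order in the quark masses, including chiral logarithms. It also contains the leading electromagnetic correction to the Dalitz–von Hippel relation. All mass counterterms are eliminated, and one scattering constant remains with a small coefficient. We obtain θ = −(0.97 ± 0.16) MeV in QCD and θ = −(1.12 ± 0.21) MeV with electromagnetism. The errors include an estimate of the higher orders.

Keywords: Σ⁰–Λ mixing, isospin violation, chiral perturbation theory

PACS: 11.30.Hv, 14.20.Jn, 12.39.Fe

---

The up and down quarks differ in mass and charge, so the physical Σ⁰ and Λ are not isospin eigenstates. Their mixing is an input to calculations of charge symmetry breaking in hypernuclei [1,2]. It shifts the two masses only at second order, and so it cannot be read off the spectrum directly.

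Dalitz and von Hippel (DvH) related the mixing to other mass splittings in the SU(3) limit [1]. Their formula gives $|\theta|=1.14(5)$ MeV, with an error that is purely experimental [2]. The lowest-order quark mass formula [3] likewise omits the SU(3) corrections. Zhu, Hwang and Yang found $|\theta|=0.5(1)$ MeV from QCD sum rules without electromagnetism [4]; later sum rules are in [5]. Lattice QCD gives $0.52(23)$ MeV [6,2], and lattice QCD+QED gives a mixing angle of $1.00(32)^\circ$ [7].

Here we calculate the chiral corrections to the DvH formula. The closest earlier work is that of Lebed and Luty, who treated the Coleman–Glashow relation in a similar way [8], and of Frink and Meißner, who obtained the octet masses with strong isospin breaking at fourth order [9]. To our knowledge the corresponding result for the mixing has not been given.

We write $\delta m=m_d-m_u$, $\hat m=(m_u+m_d)/2$, $\Delta m=m_s-\hat m$ and $R=\Delta m/\delta m$. We work to first order in $\delta m$ and $e^2$, and count $m_q\sim e^2\sim p^2$.

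As in [4], the mixing term is $L^{\rm mix}=\theta(\bar\Sigma^0\Lambda+\bar\Lambda\Sigma^0)$. Thus $\mu=-\theta$ is the off-diagonal element of the mass matrix. Its sign is fixed by the phases in

$$
B=\begin{pmatrix}\Sigma^0/\sqrt2+\Lambda/\sqrt6&\Sigma^+&p\\ \Sigma^-&-\Sigma^0/\sqrt2+\Lambda/\sqrt6&n\\ \Xi^-&\Xi^0&-2\Lambda/\sqrt6\end{pmatrix},\tag{1}
$$

whose rows and columns are labelled $u,d,s$. The meson matrix $\phi$ has the same form.

Beyond lowest order the two poles of the mixed propagator give different angles [9], so we must specify which combination is meant. Take an octet of interpolating currents with $\langle0|\eta_i|B\rangle=Z_{iB}u(p)$. Time reversal makes $Z$ real. In the Σ⁰–Λ block its polar decomposition is

$$
Z=\begin{pmatrix}\lambda_\Sigma&\sigma\\ \sigma&\lambda_\Lambda\end{pmatrix}
\begin{pmatrix}1&-\alpha\\ \alpha&1\end{pmatrix},
\qquad \mu\equiv h\alpha,\qquad h=m_\Sigma-m_\Lambda .\tag{2}
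$$

Write the pole terms of the mixed correlator as $-\lambda_\Sigma\lambda_\Lambda\,\mu(p^2)/[(\hat p-m_\Sigma)(\hat p-m_\Lambda)]$. The residues give $\mu(m_\Sigma^2)=h(\alpha+\sigma/\lambda_\Lambda)$ and $\mu(m_\Lambda^2)=h(\alpha-\sigma/\lambda_\Sigma)$. Hence

$$
\mu=\frac{\lambda_\Lambda\,\mu(m_\Sigma^2)+\lambda_\Sigma\,\mu(m_\Lambda^2)}{\lambda_\Sigma+\lambda_\Lambda}.\tag{3}
$$

The sum rules of [4] use a common mass for the two poles and do not distinguish these values.

The average (3) is independent of the currents to the order considered. To show this we use heavy baryon chiral perturbation theory [10]. Let $H_2$ be the $O(p^2)$ mass matrix and $\Pi_0+E\,\Pi_1+\dots$ the real symmetric self-energy at residual energy $E$, with $\Pi_1=O(p^2)$. The inverse propagator is

$$
(1-\Pi_1)^{1/2}(E-H)(1-\Pi_1)^{1/2},\qquad
H=H_2+\Pi_0+\tfrac12\{\Pi_1,H_2\}+O(p^5).\tag{4}
$$

Therefore $Z=\lambda\,[1+V+\tfrac12\Pi_1+O(p^3)]\,O_H$. Here $O_H$ is the rotation that diagonalizes $H$, and $V$ contains the corrections to the current.

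Through $O(p^2)$, $V$ consists of tree terms linear in the quark masses or quadratic in the charges, and of one-meson loops with SU(3)-symmetric vertices. It therefore lies in $\mathbf1+\mathbf8+\mathbf{27}$. The antisymmetric matrix $|\Sigma^0\rangle\langle\Lambda|-|\Lambda\rangle\langle\Sigma^0|$ lies in $\mathbf{10}+\overline{\mathbf{10}}$, because its octet projection is $f_{38c}=0$. So $V$ is symmetric in this block, and $O_H$ is the rotation in (2). It follows that $\mu=H_{\Sigma\Lambda}$ through $O(p^4)$ for every choice of currents.

To calculate $H_{\Sigma\Lambda}$ we use the three SU(2) subgroups of flavor. Each pair of flavors $a,b$ defines a triplet $B_{ab}$, $(B_{aa}-B_{bb})/\sqrt2$, $B_{ba}$. Let $G_{ab}$ be the sum of the diagonal elements of $H$ in this triplet with weights $1,-2,1$:

$$
\begin{aligned}
G_{sd}&=m_n+m_{\Xi^0}-\tfrac12(m_{\Sigma^0}+3m_\Lambda)+\sqrt3\,\mu,\\
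G_{su}&=m_p+m_{\Xi^-}-\tfrac12(m_{\Sigma^0}+3m_\Lambda)-\sqrt3\,\mu,\\
G_{ud}&=m_{\Sigma^+}+m_{\Sigma^-}-2m_{\Sigma^0}.
\end{aligned}\tag{5}
$$

With $\delta_N=m_n-m_p$ and $\delta_\Xi=m_{\Xi^-}-m_{\Xi^0}$, subtraction gives the identity

$$
2\sqrt3\,\mu=\delta_\Xi-\delta_N+G_{sd}-G_{su}.\tag{6}
$$

Each $G_{ab}$ is a rank-two tensor of its SU(2), so it projects onto the $\mathbf{27}$ in $\mathbf8\otimes\mathbf8$. In the isospin limit, $G_{sd}$ and $G_{su}$ both reduce to the Gell-Mann–Okubo combination

$$
G=m_N+m_\Xi-\tfrac12(m_\Sigma+3m_\Lambda).
$$

We first set $e=0$ and define

$$
\rho=R\,(G_{sd}-G_{su})+2G .\tag{7}
$$

We write $\rho[\,\cdot\,]$ for the same linear operation on any term of $G_{ab}$.

The graphs through $O(p^4)$ are trees, tadpoles, and the one-meson self-energy with at most one second-order insertion [9,10]. Tadpoles with a quark mass vertex contain only singlet and octet baryon bilinears, so they drop out of $G_{ab}$ [8]. The remaining graphs fall into three classes.

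*(i) Tree graphs.* These are polynomials of degree at most two in the quark mass matrix. Under the SU(2) of $a,b$, that matrix is a singlet plus $(m_a-m_b)$ times a triplet. A rank-two tensor requires the triplet twice. Thus $G_{ab}=c_0(m_a-m_b)^2$, with the same $c_0$ for every pair by SU(3) covariance. Since $m_s-m_{d,u}=\Delta m\mp\delta m/2$, this gives $\rho=0$. No mass counterterm contributes to $\rho$.

*(ii) One-meson loops with SU(3)-symmetric vertices.* These are linear in a symmetric matrix $f(X)$, where $X$ is the lowest-order matrix of squared meson masses. The $\mathbf{27}$ occurs once in $f(X)$ and once in $H$. Absorbing a constant into $f$, we have

$$
G_{ab}=T_{ab}[f]\equiv\langle W_{ab}(\phi,\phi)\rangle_f ,\tag{8}
$$

$$
W_{ab}(A,A')=A_{ab}A'_{ba}+A_{ba}A'_{ab}-(A_{aa}-A_{bb})(A'_{aa}-A'_{bb}).
$$

The bracket replaces a product of meson fields $\phi_i\phi_j$ by $f(X)_{ij}$.

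Let $x_\pi,x_K,x_\eta$ be the squared masses in the isospin limit. Put $w=x_K-x_\pi$, so that $x_\eta=x_K+w/3$, and write $f_K=f(x_K)$ and so on. To first order in $\delta m$,

$$
x_{K^0}-x_{K^+}=\frac wR,\qquad f(X)_{\pi^0\eta}=-\frac{\sqrt3}{4R}(f_\eta-f_\pi).\tag{9}
$$

The isospin limit $T$ of $T_{sd}$ and the first-order difference are then

$$
T=2f_K-\tfrac12(f_\pi+3f_\eta),\qquad
R\,(T_{sd}-T_{su})=2wf'_K-\tfrac32(f_\eta-f_\pi).\tag{10}
$$

We introduce two functionals:

$$
\begin{aligned}
P[f]&=wf'_K-f_K+f_\pi=\int_{x_\pi}^{x_K}(x-x_\pi)f''(x)\,dx,\\
Q[f]&=9(f_\eta-f_K)-3wf'_K=9\int_{x_K}^{x_\eta}(x_\eta-x)f''(x)\,dx .
\end{aligned}\tag{11}
$$

Inserting (10) in (7) gives

$$
\rho\big[T[f]\big]=\tfrac12(P-Q)[f].\tag{12}
$$

*(iii) Loops with one baryon mass insertion.* These include the anticommutator in (4). They are bilinear in a symmetric matrix $g(X)$ and the traceless quark mass matrix $\tilde M={\rm diag}(\tilde m_a)$.

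The product $(\mathbf1+\mathbf8+\mathbf{27})\otimes\mathbf8$ contains the $\mathbf{27}$ three times. One covariant is $\langle W_{ab}(\phi,[\tilde M,\phi])\rangle_g$, which vanishes for diagonal $\tilde M$. Let $c$ be the third flavor, let $x_{ac}$ be the squared mass of $\phi_{ac}$, and put $N_{ab}=\langle\phi_{aa}^2-\phi_{bb}^2\rangle_g$. The other two covariants are

$$
\begin{aligned}
U^{(1)}_{ab}&=-\langle W_{ab}(\phi^2,\tilde M)\rangle_g=(m_a-m_b)\,[g(x_{ac})-g(x_{bc})+N_{ab}],\\
U^{(2)}_{ab}&=\langle W_{ab}(\phi,\{\tilde M,\phi\})\rangle_g=(\tilde m_a+\tilde m_b)\,T_{ab}[g]-(m_a-m_b)N_{ab}.
\end{aligned}\tag{13}
$$

Every term of this class therefore has the form $G_{ab}=(k_1U^{(1)}_{ab}+k_2U^{(2)}_{ab})/\Delta m$.

In the isospin limit $N_{sd}=N=(g_\eta-g_\pi)/2$, and

$$
\frac{U^{(1)}}{\Delta m}=g_K-\tfrac32g_\pi+\tfrac12g_\eta,\qquad
\frac{U^{(2)}}{\Delta m}=\tfrac23g_K+\tfrac13g_\pi-g_\eta .\tag{14}
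$$

These two combinations are linearly independent, so the isospin-symmetric coefficients determine the isospin-violating ones. If the term contributes $a_\pi g_\pi+a_Kg_K+a_\eta g_\eta$ to $G$, then

$$
k_1=-\tfrac14(3a_\pi+a_\eta),\qquad k_2=-\tfrac38(a_\pi+3a_\eta).\tag{15}
$$

Equation (9) gives $R(N_{sd}-N_{su})=-N$. We also have $\tilde m_s+\tilde m_{d,u}=\Delta m/3\pm\delta m/2$. Expanding (13) to first order in $\delta m$,

$$
\begin{aligned}
R\,(U^{(1)}_{sd}-U^{(1)}_{su})&=-U^{(1)}-\Delta m\,(wg'_K+N),\\
R\,(U^{(2)}_{sd}-U^{(2)}_{su})&=\Delta m\,\big(T[g]+N+\tfrac23wg'_K\big).
\end{aligned}
$$

Hence $\rho[U^{(1)}]=-\Delta m\,P[g]$ and $\rho[U^{(2)}]=-\Delta m\,(P+Q)[g]/3$. With (15), the contribution of this class is

$$
\rho=\tfrac18(7a_\pi+5a_\eta)\,P[g]+\tfrac18(a_\pi+3a_\eta)\,Q[g].\tag{16}
$$

It remains to find $f$, $g$, $a_\pi$ and $a_\eta$. Only the pion and eta loops in the isospin limit are needed. With $\Lambda_\chi=4\pi F_0$, where $F_0$ is the meson decay constant, the static self-energy is [10]

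$$
\delta m_B=-\Lambda_\chi^{-2}\sum_{\phi,B'}c_{B\phi B'}\,J(x_\phi,\,m_{B'}-m_B).\tag{17}
$$

The coefficients depend on the octet axial couplings $D,F$ and the octet–decuplet coupling $C$:

| $B$ | π, octet | η, octet | π, decuplet | η, decuplet |
|---|---|---|---|---|
| $N$ | $N$: $\frac32(D+F)^2$ | $N$: $\frac16(D-3F)^2$ | $\Delta$: $\frac43C^2$ | 0 |
| $\Lambda$ | $\Sigma$: $2D^2$ | $\Lambda$: $\frac23D^2$ | $\Sigma^*$: $C^2$ | 0 |
| $\Sigma$ | $\Lambda$: $\frac23D^2$; $\Sigma$: $4F^2$ | $\Sigma$: $\frac23D^2$ | $\Sigma^*$: $\frac29C^2$ | $\Sigma^*$: $\frac13C^2$ |
| $\Xi$ | $\Xi$: $\frac32(D-F)^2$ | $\Xi$: $\frac16(D+3F)^2$ | $\Xi^*$: $\frac13C^2$ | $\Xi^*$: $\frac13C^2$ |

Up to terms at most linear in $x$, the loop function and its derivative $L=\partial J/\partial\Delta$ are

$$
\begin{aligned}
J(x,\Delta)&=2(x-\Delta^2)^2A-\Delta\big(\tfrac32x-\Delta^2\big)\ln x,\\
L(x,\Delta)&=-6\Delta(x-\Delta^2)A-\big(\tfrac32x-3\Delta^2\big)\ln x .
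\end{aligned}\tag{18}
$$

Here $A=\arccos(\Delta/\sqrt x)/\sqrt{x-\Delta^2}$, continued analytically to $x<\Delta^2$. The subscript 8 will denote $\Delta=0$, and the subscript 10 will denote $\Delta=\Delta_0$, the mean decuplet–octet splitting. Thus $J_8=\pi x^{3/2}$ and $L_8=-\frac32x\ln x$.

Forming $G$ from the table and comparing with (10), the pion and eta columns separately give the same function:

$$
f_3=\Lambda_\chi^{-2}\Big[\tfrac19C^2J_{10}-\tfrac23(D^2-3F^2)J_8\Big].\tag{19}
$$

The two-derivative tadpoles and recoil corrections add $f_4=t\,x^2\ln x/\Lambda_\chi^2$. The constant $t$ is a single combination of meson–baryon scattering constants and recoil terms. At fixed $\Delta_0$ the decuplet can be integrated out. Decuplet graphs not displayed here therefore only change $t$ and $c_0$ at order $m_q^2$.

For the insertions we need the first-order masses relative to each multiplet mean. For $N,\Lambda,\Sigma,\Xi$ they are $-y-h/4,\ -h/2,\ h/2,\ y-h/4$, with $y=(m_\Xi-m_N)/2$. For $\Delta,\Sigma^*,\Xi^*$ they are $-z,\ 0,\ z$, where $z$ is the decuplet spacing. Put $v=y-z$. Expanding (17) once in these splittings gives

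$$
\begin{aligned}
g=L_8:&\quad \Lambda_\chi^2a_\pi=\tfrac83D^2h,&& a_\eta=0,\\
g=L_{10}:&\quad \Lambda_\chi^2a_\pi=-C^2\big(v-\tfrac5{18}h\big),&&\Lambda_\chi^2a_\eta=C^2\big(\tfrac13v-\tfrac16h\big).
\end{aligned}\tag{20}
$$

The covariance argument can be checked by giving the charged and neutral pions different masses. Equations (13) and (15) then predict $G_{ud}=\frac12(a_\pi+3a_\eta)(g_{\pi^+}-g_{\pi^0})$. The prefactor is $4D^2h/(3\Lambda_\chi^2)$ for the octet and $-C^2h/(9\Lambda_\chi^2)$ for the decuplet. Both agree with direct evaluation of the $\Sigma\to\pi\Lambda$ and $\Sigma\to\pi\Sigma^*$ loops.

Combining (6), (7), (12), (16), (19) and (20), we obtain the two main formulas.

For QCD:

$$
\boxed{\;-2\sqrt3\,\theta=\delta_\Xi-\delta_N+\frac{\rho_3+\rho_4+\rho_t-2G}{R}+O(\delta m\,m_s^{3/2})\;}\tag{21}
$$

where

$$
\begin{aligned}
\Lambda_\chi^2\rho_3&=\tfrac1{18}C^2(P-Q)[J_{10}]-\tfrac13(D^2-3F^2)(P-Q)[J_8],\\
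\Lambda_\chi^2\rho_4&=\tfrac13D^2h\,(7P+Q)[L_8]-C^2\Big\{\big(\tfrac23v-\tfrac5{36}h\big)P[L_{10}]+\tfrac1{36}h\,Q[L_{10}]\Big\},\\
\Lambda_\chi^2\rho_t&=\tfrac12\,t\,(P-Q)[x^2\ln x].
\end{aligned}\tag{22}
$$

Remainders are stated up to logarithms. Both $P$ and $Q$ annihilate linear functions, and $P-Q$ annihilates $x^2$. Each line of (22) is therefore finite and independent of the renormalization scale.

The term $-2G/R$ is already implicit in a second-order Taylor expansion in the quark masses, such as that of [6]. The terms (22) are absent from such an expansion, although they are of orders $\delta m\,m_s^{1/2}$ and $\delta m\,m_s$ in the chiral counting.

For QCD+QED:

$$
\boxed{\;-2\sqrt3\,\theta=\delta_\Xi-\delta_N-G_{ud}+\frac{\rho_3+\rho_4+\rho_t-2G}{R}+Y_\gamma+O(\delta m\,m_s^{3/2},\,e^2m_s)\;}\tag{23}
$$

$$
Y_\gamma=-2\,(m_{\pi^+}^2-m_{\pi^0}^2)\,\big[f_3'(x_K)-f_3'(x_\pi)\big].\tag{24}
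$$

In (23) the splittings $\delta_\Xi$, $\delta_N$ and $G_{ud}$ are the measured ones, while $G$ keeps its pure QCD value.

To derive (23), add and subtract $G_{ud}$ in (6); its strong part is $O(\delta m^2)$. We then need the electromagnetic part of $G_{sd}-G_{su}+G_{ud}$.

At order $e^2$ the equal charges of $d$ and $s$ imply $G_{sd}=0$ and $G_{su}=G_{ud}$, so this part vanishes. At order $e^2p$ the static photon loop is scaleless and vanishes too. What remains is the common shift of $x_{\pi^+}$ and $x_{K^+}$ by $m_{\pi^+}^2-m_{\pi^0}^2$ in (8), as required by Dashen's theorem [11]. Charged mesons enter only through $2f_3(x_{K^+})$ in $T_{su}$ and $2f_3(x_{\pi^+})$ in $T_{ud}$, which gives (24).

The same argument gives $G=\frac12(G_{sd}+G_{su}-G_{ud}+Y_\gamma)$, in which $\mu$ cancels. The first three terms of (23) are the DvH formula, rewritten with the Coleman–Glashow relation [12].

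For the numerical analysis we take $D=0.80$, $F=0.46$, $C=1.5(3)$ and $F_0=100$ MeV, varied between 92 and 110 MeV. We use $m_\pi=135$ MeV, $m_K=494.6$ MeV and $R=37(2)$, which covers the lattice averages [13]. The measured masses [14] give $h=77.5$ MeV, $v=43$ MeV, $\Delta_0=230$ MeV and $m_{\pi^+}^2-m_{\pi^0}^2=1261$ MeV². In GeV units the functionals are:

| | $J_8$ | $J_{10}$ | $L_8$ | $L_{10}$ | $x^2\ln x$ |
|---|---|---|---|---|---|
| $P$ | 0.1553 | 0.1140 | −0.2686 | −0.1224 | −0.0177 |
| $Q$ | 0.1164 | 0.0919 | −0.1431 | −0.0801 | 0.0096 |

The difference $J'(x_K)-J'(x_\pi)$ is 1.695 GeV for $J_8$ and 1.161 GeV for $J_{10}$. We find

$$
\rho_3=1.7\ {\rm MeV},\quad \rho_4=-17.8\ {\rm MeV},\quad Y_\gamma=-0.45\ {\rm MeV},\quad G=-13.6\ {\rm MeV}.
$$

For comparison, the third-order loop alone gives $G=T[f_3]=-11.2$ MeV.

The constant $t$ is not determined here. Integrating out the entire decuplet would change it by $-C^2/(24\Delta_0)\simeq-0.4$ GeV⁻¹. We adopt this as its natural size and set $t=0\pm0.4$ GeV⁻¹. Then $\rho_t=0\pm3.5$ MeV, which changes $\theta$ by only 0.03 MeV.

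Equation (21) also needs the pure QCD splittings. Reference [15] gives $\delta_\Xi=5.53(24)$ MeV and $\delta_N=2.52(29)$ MeV. Reference [16] gives $5.44(31)$ MeV and $2.32(17)$ MeV. Treating the errors as independent, the weighted mean is $\delta_\Xi-\delta_N=3.07(26)$ MeV. For (23), experiment gives $\delta_\Xi-\delta_N-G_{ud}=4.02(23)$ MeV. The contributions to $-\theta$, in MeV, are:

| | QCD | QCD+QED |
|---|---|---|
| isospin splittings | 0.886 | 1.161 |
| $-2G$ | 0.213 | 0.213 |
| $\rho_3$ | 0.013 | 0.013 |
| $\rho_4$ | −0.139 | −0.139 |
| $Y_\gamma$ | – | −0.131 |
| **sum** | **0.97** | **1.12** |
| error from splittings | 0.07 | 0.07 |
| error from couplings and $R$ | 0.03 | 0.06 |
| error from $t$ | 0.03 | 0.03 |
| strong truncation | 0.14 | 0.14 |
| electromagnetic truncation | – | 0.13 |

The three-flavor expansion converges slowly, so we have taken each truncation error to be the full size of the last calculated term. These errors are estimates, not bounds. Individual fifth-order graphs, such as those with two mass insertions, can be larger, and the estimate assumes cancellations among the higher orders.

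The spectrum gives some support to this assumption. Two measured combinations begin, like $\rho$, at third order in SU(3) breaking in their strong parts:

$$
R\,(\delta_N+\delta_\Xi-m_{\Sigma^-}+m_{\Sigma^+})=2(8)\ {\rm MeV},\qquad
m_\Delta-3m_{\Sigma^*}+3m_{\Xi^*}-m_\Omega\simeq6\ {\rm MeV}.
$$

Both are well below the 18 MeV that we allow for the omitted part of $\rho$.

Adding the errors in quadrature, we obtain

$$
\begin{aligned}
\theta_{\rm QCD}&=-(0.97\pm0.16)\ {\rm MeV}, & \alpha&=(0.72\pm0.12)^\circ,\\
\theta_{\rm QCD+QED}&=-(1.12\pm0.21)\ {\rm MeV}, & \alpha&=(0.83\pm0.16)^\circ .
\end{aligned}\tag{25}
$$

The QCD value is about twice those of [4] and [6]. Its estimated relative error is 17%, compared with 44% for the lattice value. The error of the physical angle is half that of [7]. Electromagnetism adds $0.14(18)$ MeV to $|\theta|$, with the separation of QCD and QED used in [15,16]. This is well below the central value of about 0.6 MeV implied by [7], though compatible with it within the errors.

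To summarize, Eqs. (21)–(24) extend the DvH relation through fourth chiral order in the strong interaction and through third order in electromagnetism. The Gell-Mann–Okubo term raises the physical mixing by 18%. The chiral logarithms and the electromagnetic meson masses together lower it by a similar amount, so the corrected value stays close to that of DvH.
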